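\documentclass[12pt,reqno,a4paper]{amsart}

\usepackage[margin=3cm,footskip=1cm]{geometry}
\usepackage{amsmath,amsfonts,amsthm}
\usepackage{enumerate}

\newcommand{\R}{\mathbb{R}}
\newcommand{\vB}{\mathcal B}
\newcommand{\vH}{\mathcal H}
\newcommand{\vM}{\mathcal M}
\newcommand{\vO}{\mathcal O}
\newcommand{\vU}{\mathcal U}
\newcommand{\inp}[1]{\langle #1\rangle}
\newcommand{\myparagraph}[1]{\par\medskip\noindent\textbf{#1}\enspace}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{remarks}[thm]{Remarks}
\numberwithin{equation}{section}

\title[Stability for the eikonal equation]{A short proof of stability for
global solutions to the eikonal equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Cruz-Sampedro and Skibsted proved that the distance to the origin remains
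smooth when an order zero metric on $\R^d$, written in normal coordinates and
obeying a convexity condition, is slightly perturbed. We deduce both of their
main theorems from one estimate along a geodesic. The proof needs no
convexity, and it bounds the error linearly in the size of the perturbation,
for all derivatives up to the order of smoothness of the metric.
\end{abstract}

\maketitle

\section{Introduction and results}\label{sec:intro}

Let $G$ be a Riemannian metric on $\R^d$, $d\geq2$, such that $G(x)x=x$. Its
distance function from the origin is $|x|$. This paper concerns the distance
function $S$ of a nearby metric $\tilde G$. One wants to know that $S$ is a
classical solution to the eikonal equation
\begin{equation}\label{eq:eik}
  \nabla S\,\tilde G^{-1}\nabla S=1\quad\text{on }\R^d\setminus\{0\},
\end{equation}
and that its derivatives stay close to those of $|x|$ all the way to infinity.
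Such solutions serve as phases in scattering theory, see \cite{Sa,Sk,IS}.

Barles \cite{Ba} treated conformal perturbations of $G=I$. The stability
theorem for metrics of order zero is due to Cruz-Sampedro and Skibsted
\cite{CS}. They use a convexity condition to control the perturbed geodesics,
and then compute the second variation of the energy along them. Derivatives of
$S$ are estimated by differentiating the minimizer with respect to its
endpoint, which for the higher derivatives requires a duality theory in the
spaces $W^{1,p}_0$. The same variational scheme underlies the more recent work
\cite{IS} on metrics close to $I$. We know of no other proof in the generality
of \cite{CS}.

We work instead with the function $w=(S^2-|x|^2)/2$. For a perturbation of
size $\epsilon$, equation \eqref{eq:eik} takes the form
\begin{equation*}
  x\cdot\nabla w-w=(\text{terms with a factor }\epsilon)
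  +(\text{a quadratic form in }\nabla w).
\end{equation*}
The left hand side does not involve $G$. After $k\geq2$ differentiations, the
equation can be integrated along a geodesic with the integrating factor
$t^{k-1}$. For a weighted norm $M$ of the derivatives of $w$ this gives
$M\leq C(\epsilon+M^2)$, and so $M=O(\epsilon)$ by continuity. This bound
excludes conjugate points, makes the exponential map proper, and implies
positivity of the second variation, which we never have to compute.

The tools are classical: the method of characteristics, the Riccati equation
for the Hessian of a distance function (the case $k=2$ above), and
Weierstrass' formula for the energy in a field of extremals. In Barles'
setting, characteristics were used to estimate the solution by Perthame and
Vega \cite[Section~3.2]{PV}. As in \cite{CS}, we get uniqueness of geodesics
from properness of the exponential map, and we absorb the error in the
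positivity estimate by Hardy's inequality. No result of \cite{CS} is used.
Besides basic facts on ordinary differential equations we quote only
Hadamard's theorem: \emph{a proper $C^1$ map $\R^d\to\R^d$ whose Jacobian
determinant never vanishes is a diffeomorphism} \cite{Go}.

\subsection{Conditions and main result}

We adopt the setting of \cite{CS}. Fix $l\geq2$ and put
$\inp{x}=(1+|x|^2)^{1/2}$. Let $\vB^l$ be the space of $C^l$ maps $G=(g_{ij})$
from $\R^d$ to the real symmetric $d\times d$ matrices with finite norm
\begin{equation*}
  \|G\|_l=\max_{i,j,\;|\alpha|\leq l}\ \sup_{x}\,
  \inp{x}^{|\alpha|}|\partial^\alpha g_{ij}(x)|.
\end{equation*}
The set $\vM$ of \emph{metrics of order zero} consists of those $G\in\vB^l$
such that, for some $a>0$,
\begin{equation}\label{eq:ell}
  G(x)\geq aI\quad\text{for all }x\in\R^d.
\end{equation}
We write $uGv$ for $u\cdot Gv$. Give $\vH=H^1_0(0,1)^d$ the norm
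$\|h\|=\|\dot h\|_{L^2}$. The energy $E$ and the distance $S\geq0$ of a metric
$G\in\vM$ are
\begin{align*}
  E(x,\kappa)&=\int_0^1\dot y\,G(y)\dot y\,dt,\qquad
  y(t)=tx+\kappa(t),\quad \kappa\in\vH,\\
  S^2(x)&=\inf_{\kappa\in\vH}E(x,\kappa).
\end{align*}
For $x\neq0$ we set $s(x)=S(x)/|x|-1$.

\begin{defn}\label{def:U}
A metric $G\in\vM$ belongs to $\vU$ if:
\begin{enumerate}[1)]
\item For each $x\in\R^d$ the functional $E(x,\cdot)$ has exactly one critical
  point $\kappa_x$. In other words, exactly one geodesic runs from $0$ to $x$
  in unit time.
\item For some $c>0$,
  \begin{equation}\label{eq:pos}
    \inp{\partial_\kappa^2E(x,\kappa_x)h,h}\geq c\|h\|^2
    \quad\text{for all }x\in\R^d,\ h\in\vH.
  \end{equation}
\end{enumerate}
\end{defn}

For $x\neq0$ let $P$ be the orthogonal projection onto $\R x$, and let
$P_\perp=I-P$.

\begin{defn}\label{def:O}
A metric $G\in\vM$ belongs to $\vO_1$ if $G=P+P_\perp GP_\perp$ for $x\neq0$,
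or equivalently if
\begin{equation}\label{eq:gauge}
  G(x)x=x\quad\text{for all }x\in\R^d.
\end{equation}
It belongs to $\vO$ if in addition, for some $\bar c>0$ and all $x\neq0$,
\begin{equation}\label{eq:convex}
  P_\perp\bigl(G+\tfrac12x\cdot\nabla G\bigr)P_\perp
  \geq\bar c\,P_\perp GP_\perp.
\end{equation}
\end{defn}

By continuity, \eqref{eq:gauge} forces $G(0)=I$. We shall prove:

\begin{thm}\label{thm:main}
Let $G\in\vO_1$, and let $a$ be as in \eqref{eq:ell}. There are
$\epsilon_0\in\,]0,1]$ and $C>0$, depending only on $d$, $l$, $a$ and an upper
bound for $\|G\|_l$, such that the following holds for all $\tilde G\in\vB^l$
with $\|\tilde G-G\|_l\leq\epsilon_0$.
\begin{enumerate}[i)]
\item\label{item:U} $\tilde G\in\vU$, with $c=a$ in \eqref{eq:pos}.
\item\label{item:est} The distance $S$ of $\tilde G$ solves \eqref{eq:eik},
  $S^2\in C^l(\R^d)$, and for all $|\alpha|\leq l$
  \begin{subequations}
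  \begin{align}
    \sup_{x\neq0}\,|x|^{|\alpha|}|\partial^\alpha s(x)|
    &\leq C\|\tilde G-G\|_l,\label{eq:s}\\
    \sup_{x}\,\inp{x}^{|\alpha|-2}
    \bigl|\partial^\alpha\bigl(S^2(x)-|x|^2\bigr)\bigr|
    &\leq C\|\tilde G-G\|_l.\label{eq:S2}
  \end{align}
  \end{subequations}
\end{enumerate}
\end{thm}

\begin{remarks}
\begin{enumerate}[1)]
\item The first main result of \cite{CS}, Theorem~1.4 there, says that $\vO$
  has a neighbourhood $\widetilde\vO\subseteq\vU$, and that near each
  $G\in\vO$ the bound \eqref{eq:s} holds for $|\alpha|=0,1,2$ with
  $\|\tilde G-G\|_l$ raised to the powers $1$, $3/4$, $1/2$, respectively. To
  recover it, let $\widetilde\vO$ be the union of the open balls given by
  Theorem~\ref{thm:main}, and then halve $\epsilon_0$.
\item The second main result, \cite[Theorem~1.6]{CS}, consists of bounds,
  uniform in $\tilde G$, for $\inp{x}^{|\alpha|-1}\partial^\alpha S$ on
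  $\{|x|\geq r\}$, $r>0$, and for $\inp{x}^{|\alpha|-2}\partial^\alpha S^2$ on
  $\R^d$, where $|\alpha|\leq l$. As $S=|x|(1+s)$, these follow from
  \eqref{eq:s} and \eqref{eq:S2}.
\item In \cite[Remarks~1.5]{CS} it is left open whether $\vO_1$ lies in the
  interior of $\vU$, and whether the powers $3/4$ and $1/2$ can be replaced by
  $1$. Theorem~\ref{thm:main} answers both questions affirmatively. We do not
  address the further question raised there, whether $\vU$ itself is open.
\end{enumerate}
\end{remarks}

Section~\ref{sec:transport} derives the equations obeyed by the derivatives of
$w$, and Section~\ref{sec:estimate} integrates them. The theorem is deduced in
Section~\ref{sec:proof}. Section~\ref{sec:examples} contains two short
examples.

\section{The transport equations}\label{sec:transport}

Fix $G\in\vO_1$ and suppose $\|\tilde G-G\|_l\leq\epsilon$, where
$0<\epsilon\leq\epsilon_0\leq\min(1,a/(2d))$. Then
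$\tilde G\geq(a-d\epsilon)I\geq aI/2$. From now on $E$, $S$ and $s$ refer to
$\tilde G$. All constants, including the smallness requirements on
$\epsilon_0$, depend only on the quantities listed in Theorem~\ref{thm:main}.
Put
\begin{equation*}
  A=\tilde G^{-1},\qquad B=A(G-\tilde G).
\end{equation*}
By \eqref{eq:gauge} and the product rule, for $|\beta|\leq l$,
\begin{equation}\label{eq:AB}
  Ax=x+Bx,\qquad |\partial^\beta A|\leq C\inp{x}^{-|\beta|},\qquad
  |\partial^\beta B|\leq C\epsilon\inp{x}^{-|\beta|}.
\end{equation}

\subsection{Characteristics}

The facts in this subsection are standard. We include proofs because the
metric may be only $C^2$.

Let $H(x,\xi)=\frac12\xi A(x)\xi$, and let $(x(t,p),\xi(t,p))$ solve
\begin{equation}\label{eq:ham}
  \dot x=\partial_\xi H=A(x)\xi,\qquad \dot\xi=-\partial_xH,\qquad
  x(0)=0,\quad\xi(0)=p.
\end{equation}
Along this solution $H$ has the constant value $W(p):=\frac12pA(0)p$. Hence
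\begin{equation}\label{eq:speed}
  C^{-1}|p|\leq|\xi|\leq C|p|,\qquad|\dot x|\leq C|p|.
\end{equation}
So the solution exists for all $t$, and it is $C^{l-1}$ in $(t,p)$. Let
$\Phi(p)=x(1,p)$; this is the exponential map as a function of the initial
momentum. Since $H$ is quadratic in $\xi$,
\begin{equation}\label{eq:scale}
  x(t,p)=\Phi(tp),\qquad t\xi(t,p)=\xi(1,tp).
\end{equation}
Differentiating at $t=0$ gives $D\Phi(0)=A(0)$ and $\partial_p\xi(1,0)=I$.

Thus the open set $\Omega=\{p:\det D\Phi(p)\neq0\}$ contains $0$. On $\Omega$
we use $x=\Phi(p)$ as local coordinates. For functions on $\Omega$, the
derivatives $\nabla$, $\partial_j$, $\partial^\alpha$ and the classes $C^k$
refer to these coordinates. We put $X=A\nabla W$ and $DX=(\partial_jX_i)$.

\begin{lemma}\label{lem:gauss}
The function $W$ is $C^l$ on $\Omega$, and $\nabla^2W(0)=\tilde G(0)$. At
$tp\in\Omega$,
\begin{equation}\label{eq:gauss}
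  \nabla W=t\xi(t,p),\qquad X=t\dot x(t,p),\qquad \nabla WA\nabla W=2W.
\end{equation}
\end{lemma}

\begin{proof}
Let a prime denote $\partial/\partial p_j$. Differentiating $H(x,\xi)=W(p)$
and $\xi\cdot\dot x=2W(p)$ gives
\begin{equation*}
  \xi'\cdot\dot x-\dot\xi\cdot x'=W',\qquad
  \xi'\cdot\dot x+\xi\cdot\dot x'=2W'.
\end{equation*}
By subtraction $\frac{d}{dt}(\xi\cdot x')=W'$. Integration over $[0,1]$ yields
$\xi(1,p)\cdot\Phi'=W'$, which on $\Omega$ means that $\nabla W=\xi(1,p)$.
Hence $\nabla W$ is $C^{l-1}$, and
$\nabla^2W(0)=\partial_p\xi(1,0)D\Phi(0)^{-1}=\tilde G(0)$. The identities
\eqref{eq:gauss} now follow from \eqref{eq:scale}, \eqref{eq:ham} and
conservation of $H$.
\end{proof}

Let $L$ be the derivative along rays, $(Lu)(tp)=t\frac{d}{dt}u(tp)$ for $t>0$.
By \eqref{eq:gauss}, $Lu=X\cdot\nabla u$ whenever $u$ is $C^1$.

\begin{lemma}\label{lem:comm}
For $t>0$ and $tp\in\Omega$, the matrix $J=\partial_px(t,p)=tD\Phi(tp)$ obeys
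\begin{equation}\label{eq:jacobi}
  t\dot J=(DX)J.
\end{equation}
If $u$ and $Lu$ are $C^1$ on $\Omega$, then $\partial_ju$ is $C^1$ along rays,
and
\begin{equation}\label{eq:comm}
  \partial_j(Lu)=L\partial_ju+(\partial_jX)\cdot\nabla u.
\end{equation}
\end{lemma}

\begin{proof}
Differentiate $u(tp)-u(t_0p)=\int_{t_0}^t(Lu)(\tau p)\,d\tau/\tau$ with
respect to $p$, for $t$ near $t_0>0$. With gradients written as rows, this
shows that $(\nabla u)J$ is $C^1$ in $t$, and that
\begin{equation*}
  t\tfrac{d}{dt}\bigl((\nabla u)J\bigr)=(\nabla Lu)J.
\end{equation*}
The choice $u=x_i$, $Lu=X_i$ gives \eqref{eq:jacobi}. Since $J$ is invertible,
the assertions for general $u$ follow.
\end{proof}

\subsection{The equations for the error}

Define on $\Omega$
\begin{equation*}
  w=W-\tfrac12|x|^2,\qquad z=\nabla w.
\end{equation*}
At the origin $w=0$, $z=0$ and $\nabla^2w=\tilde G(0)-G(0)$. Insert
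$\nabla W=x+z$ and $Ax=x+Bx$ in the definition of $X$ and in the last identity
of \eqref{eq:gauss}. The result is
\begin{gather}
  X=x+Bx+Az,\label{eq:X}\\
  x\cdot\nabla w-w+Q=0,\qquad Q:=\tfrac12xBx+zBx+\tfrac12zAz.\label{eq:w}
\end{gather}
For $1\leq|\alpha|\leq l$, expand $\partial^\alpha Q$ formally by the Leibniz
rule, and let $R_\alpha$ be the sum of the terms not containing
$\partial^\alpha z$. Note that $R_\alpha$ involves derivatives of $A$, $B$ and
$w$ of order at most $|\alpha|$.

\begin{lemma}\label{lem:transport}
For $1\leq k=|\alpha|\leq l$ we have, along rays in $\Omega$,
\begin{equation}\label{eq:transport}
  (L+k-1)\partial^\alpha w=-R_\alpha.
\end{equation}
\end{lemma}

\begin{proof}
For $k<l$ apply $\partial^\alpha$ to \eqref{eq:w}. The first two terms give
$x\cdot\nabla\partial^\alpha w+(k-1)\partial^\alpha w$, and
$\partial^\alpha Q=(Bx+Az)\cdot\nabla\partial^\alpha w+R_\alpha$. By
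\eqref{eq:X} this is \eqref{eq:transport}. If $|\beta|=l-1$, the equation just
proved shows that $u=\partial^\beta w$ and $Lu$ are both $C^1$. By
\eqref{eq:comm} we may therefore differentiate it once more by the usual
product rule, which gives the case $k=l$.
\end{proof}

\section{The estimate along a geodesic}\label{sec:estimate}

\begin{prop}\label{prop:key}
If $\epsilon_0$ is small enough, then $\Omega=\R^d$ and $\Phi$ is a
diffeomorphism of $\R^d$. As functions of $x\in\R^d$, $w$ and $X$ obey
\begin{subequations}
\begin{align}
  |\partial^\alpha w|&\leq C\epsilon\inp{x}^{2-|\alpha|}
  \quad\text{for }2\leq|\alpha|\leq l,\label{eq:west}\\
  |DX-I|&\leq C\epsilon.\label{eq:DX}
\end{align}
\end{subequations}
\end{prop}

\begin{proof}
Fix a unit vector $p$. Let $T_*\in\,]0,\infty]$ be the first time at which the
ray $tp$, $t\geq0$, leaves $\Omega$. All functions below are evaluated on this
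ray. For $0\leq T<T_*$ put
\begin{equation*}
  \rho=t+\min(T,1),\qquad
  M(T)=\max_{2\leq|\alpha|\leq l}\ \max_{0\leq t\leq T}\
  \rho^{|\alpha|-2}|\partial^\alpha w|,
\end{equation*}
where $\rho^0=1$. The function $M$ is continuous. At $T=0$ the weight $\rho$
vanishes, so only $\nabla^2w(0)=\tilde G(0)-G(0)$ contributes, and
$M(0)\leq\epsilon$.

\myparagraph{Step I.} We find constants $\delta\in\,]0,1]$ and $C_1\geq1$ such
that, for $0<T<T_*$,
\begin{equation}\label{eq:boot}
  M(T)\leq\delta\quad\Longrightarrow\quad
  M(T)\leq C_1\bigl(\epsilon+M(T)^2\bigr).
\end{equation}
Write $M=M(T)$ and let $0<t\leq T$. Since $\dot z=(\nabla^2w)\dot x$, the
bounds \eqref{eq:speed} give $|x|\leq Ct$ and $|z|\leq CMt$. They also give
$|x+z|=t|\xi(t,p)|\geq t/C$. So if $M\leq\delta$ with $\delta$ small, then
\begin{equation}\label{eq:xt}
  C^{-1}t\leq|x|\leq Ct.
\end{equation}
In particular $|x|\leq C\rho$ and $\rho\leq C\inp{x}$. Using \eqref{eq:AB} and
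the definition of $M$, we get
\begin{equation}\label{eq:factors}
\begin{aligned}
  |\partial^\beta A|&\leq C\rho^{-|\beta|},&\qquad
  |\partial^\beta x|&\leq C\rho^{1-|\beta|},\\
  |\partial^\beta B|&\leq C\epsilon\rho^{-|\beta|},&
  |\partial^\beta z|&\leq CM\rho^{1-|\beta|}.
\end{aligned}
\end{equation}
Here $|\beta|\leq l-1$ in the bound for $z$, and $|\beta|\leq l$ in the
others.

Let $2\leq k=|\alpha|\leq l$. By \eqref{eq:factors}, the three terms of $Q$
contribute at most $C\epsilon\rho^{2-k}$, $C\epsilon M\rho^{2-k}$ and
$CM^2\rho^{2-k}$ to $|R_\alpha|$. Lemma~\ref{lem:transport} therefore gives
\begin{equation*}
  \bigl|\tfrac{d}{dt}\bigl(t^{k-1}\partial^\alpha w\bigr)\bigr|
  =t^{k-2}|R_\alpha|\leq C_1(\epsilon+M^2)(t/\rho)^{k-2}.
\end{equation*}
The function $t^{k-1}\partial^\alpha w$ tends to $0$ as $t\to0$, and $t/\rho$
increases with $t$. Integrating, we obtain
\begin{equation*}
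  t^{k-1}|\partial^\alpha w|\leq C_1(\epsilon+M^2)\,t\,(t/\rho)^{k-2}.
\end{equation*}
That is, $\rho^{k-2}|\partial^\alpha w|\leq C_1(\epsilon+M^2)$, which proves
\eqref{eq:boot}.

\myparagraph{Step II.} Require that $2C_1\epsilon_0\leq\delta$ and
$4C_1^2\epsilon_0<1$. Then \eqref{eq:boot} excludes the value
$M(T)=2C_1\epsilon$. Since $M$ is continuous and $M(0)\leq\epsilon$,
\begin{equation}\label{eq:M}
  M(T)<2C_1\epsilon\quad\text{for all }T<T_*.
\end{equation}
Hence \eqref{eq:xt} holds for $0\leq t<T_*$. So does \eqref{eq:DX}, by
\eqref{eq:X} and \eqref{eq:factors}. Now \eqref{eq:jacobi} and Liouville's
formula give
\begin{equation*}
  \bigl|\tfrac{d}{dt}\ln|\det J|\bigr|=|\operatorname{tr}DX|/t\leq C/t
  \quad\text{for }0<t<T_*.
\end{equation*}
If $T_*$ were finite, $\det J$ would tend to $0$ as $t\to T_*$, which this
bound forbids. So $T_*=\infty$.

\myparagraph{Step III.} The unit vector $p$ was arbitrary, so $\Omega=\R^d$.
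By \eqref{eq:xt} the map $\Phi$ is proper, and by Hadamard's theorem it is a
diffeomorphism. Finally, for $T\geq1$ we have $\rho=1+t\geq\inp{x}/C$, so
\eqref{eq:M} implies \eqref{eq:west}.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{sec:proof}

By Proposition~\ref{prop:key} we may regard $W$, $w$ and $X$ as functions of
$x\in\R^d$. Since $w$ and $\nabla w$ vanish at $0$, Taylor's formula extends
\eqref{eq:west} to
\begin{equation}\label{eq:wall}
  |\partial^\alpha w|\leq C\epsilon
  \min\bigl(|x|^{2-|\alpha|},\inp{x}^{2-|\alpha|}\bigr)
  \quad\text{for all }|\alpha|\leq l.
\end{equation}

\myparagraph{Re \ref{item:U}), uniqueness.} Let $y(t)=tx+\kappa(t)$ and
$\xi=\tilde G(y)\dot y$. Then $\kappa$ is a critical point of $E(x,\cdot)$ if
and only if, in the sense of distributions,
\begin{equation*}
  \dot\xi_j=\tfrac12\dot y\,(\partial_j\tilde G)(y)\dot y
  =-\partial_{x_j}H(y,\xi),\qquad j=1,\dots,d.
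\end{equation*}
The right hand side is integrable, so in that case $\xi$ is continuous and
$(y,\xi)$ is a classical solution of \eqref{eq:ham}. Critical points thus
correspond to the solutions $p$ of $\Phi(p)=x$, and there is exactly one. Let
$\gamma(t)=tx+\kappa_x(t)$ be its path. By \eqref{eq:gauss},
$\dot\gamma=X(\gamma)/t$.

\myparagraph{Re \ref{item:U}), positivity.} We have $\tilde GX=\nabla W$ and
$X\tilde GX=2W$. So for every path $y(t)=tx+\kappa(t)$, $\kappa\in\vH$,
\begin{equation*}
  \dot y\,\tilde G(y)\dot y=\frac{d}{dt}\,\frac{2W(y)}{t}+v\,\tilde G(y)v,
  \qquad v:=\dot y-\frac{X(y)}{t}.
\end{equation*}
Moreover $0\leq W(y(t))/t\leq C|y(t)|^2/t\leq C\int_0^t|\dot y|^2\to0$ as
$t\to0$. Integration gives Weierstrass' formula
\begin{equation}\label{eq:weier}
  E(x,\kappa)=2W(x)+\int_0^1v\,\tilde G(y)v\,dt.
\end{equation}
For $y=\gamma$ we have $v=0$. Therefore
\begin{equation}\label{eq:SW}
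  S^2(x)=E(x,\kappa_x)=2W(x)=|x|^2+2w(x).
\end{equation}

For the Euclidean metric, where $X(y)=y$, and the endpoint $x=0$, formula
\eqref{eq:weier} says that $\|\dot h-h/t\|_{L^2}=\|h\|$ for $h\in\vH$. The
triangle inequality then gives Hardy's inequality $\|h/t\|_{L^2}\leq2\|h\|$.

Return to $\tilde G$ and take $y=\gamma+h$. Then
$v=\dot h-(X(\gamma+h)-X(\gamma))/t$, which by \eqref{eq:DX} differs from
$\dot h-h/t$ by at most $C\epsilon|h|/t$. Hence
$\|v\|_{L^2}\geq(1-2C\epsilon)\|h\|$. For small $\epsilon_0$ we conclude from
\eqref{eq:weier} that
\begin{equation*}
  E(x,\kappa_x+h)-E(x,\kappa_x)
  \geq(a-d\epsilon)(1-2C\epsilon)^2\|h\|^2\geq\tfrac a2\|h\|^2.
\end{equation*}
Replace $h$ by $\tau h$, divide by $\tau^2/2$ and let $\tau\to0$. This yields
\eqref{eq:pos} with $c=a$.

\myparagraph{Re \ref{item:est}).} By \eqref{eq:SW} and Lemma~\ref{lem:gauss},
$S^2$ is $C^l$ and $S$ solves \eqref{eq:eik}. By \eqref{eq:wall}, the left
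hand side of \eqref{eq:S2} is at most $C\epsilon$. Next,
\begin{equation*}
  s=\sqrt{1+q}-1,\qquad q:=2w/|x|^2,
\end{equation*}
and \eqref{eq:wall} gives $|\partial^\alpha q|\leq C\epsilon|x|^{-|\alpha|}$
for $|\alpha|\leq l$. In particular $|q|\leq1/2$ for small $\epsilon_0$, so
the chain rule bounds the left hand side of \eqref{eq:s} by $C\epsilon$.
Finally take $\epsilon=\|\tilde G-G\|_l$, or let $\epsilon\to0$ if
$\tilde G=G$.\qed

\section{Examples}\label{sec:examples}

\subsection{Metrics without convexity}

Let $f$ be a smooth positive function on $]0,\infty[$ which equals $1$ outside
a compact subinterval. Then $G=P+f(|x|)^2P_\perp$ belongs to $\vO_1$, and
\eqref{eq:convex} reads $(rf(r))'\geq\bar cf(r)$. If $rf(r)$ has a critical
point, then $G\notin\vO$, but Theorem~\ref{thm:main} still applies.

\subsection{Sharpness of the linear bound}

Let $G=I$ and $\tilde G=\operatorname{diag}(1+\epsilon,1,\dots,1)$. Then
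$\|\tilde G-G\|_l=\epsilon$ and $S^2=|x|^2+\epsilon x_1^2$. As $\epsilon\to0$,
the function $s/\epsilon$ converges to $x_1^2/(2|x|^2)$ in
$C^\infty(\R^d\setminus\{0\})$. The limit is not a polynomial, so it has
nonzero derivatives of every order. Hence, for each order of differentiation,
the first power of $\|\tilde G-G\|_l$ in \eqref{eq:s} is the best possible.

\end{document}
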